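\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dm}{\,\mathrm{d}\mathfrak{m}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\vol}{\mathrm{vol}_{\mathrm{g}}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{An elementary proof that compact harmonic RCD$(K,N)$ spaces are smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}
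\maketitle

\begin{abstract}
Huang showed that a compact RCD$(K,N)$ space is a smooth closed Riemannian manifold under either of two assumptions:
\begin{enumerate}
\item[(1)] at each time, the heat kernel is a function of the distance;
\item[(2)] the measure of the intersection of two balls is determined by the radii and the distance between the centers.
\end{enumerate}
We give a short proof, in which the charts are flows of quadratic vector fields on a Euclidean space. It uses neither the structure theory of RCD spaces nor elliptic estimates. In case (2) it needs no curvature assumption and applies to every compact geodesic metric measure space.
\end{abstract}

\tableofcontents

\section{Introduction}

The volume element of $\R^n$ in polar coordinates does not depend on the direction. Riemannian manifolds that share this property near every point have been studied since the 1930s; see \cite[Ch.~6]{B78}.

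\begin{defn}
A Riemannian manifold $(M^n,\g)$ is \textit{harmonic} if, for every $p\in M^n$, the volume density $\theta_p$ in normal coordinates at $p$ is a function of $\sd_\g(p,\cdot)$ near $p$.
\end{defn}

For complete simply connected manifolds, harmonicity is equivalent to the heat kernel being a function of distance and time (Szab\'o \cite{S90}). It is also equivalent to the volume of the intersection of two balls being a function of the radii and the distance between the centers (\cite{S90}, Csik\'os-Horv\'ath \cite{CH11,CH12}). These two conditions make sense without a smooth structure, and one may ask whether they produce one.

\subsection{RCD spaces}

A \textit{metric measure space} $(X,\sd,\mm)$ is here a complete separable metric space with more than one point, carrying a Borel measure which is positive and finite on every ball. The RCD$(K,N)$ condition, for $K\in\R$ and $N<\infty$, combines the curvature-dimension condition of Sturm \cite{St06} and Lott-Villani \cite{LV09} with the requirement that the Sobolev space $H^{1,2}$ be Hilbert \cite{AGS14,G15,EKS15}. By Bru\`e-Semola \cite{BS20}, such a space has an \textit{essential dimension} $n$: the tangent cone is $\R^n$ at almost every point. Following De Philippis-Gigli \cite{DG18}, an RCD$(K,n)$ space with $\mm=\Haus^n$ is called \textit{non-collapsed}.

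Huang \cite{H24} answered the question above for compact RCD$(K,N)$ spaces. Under the heat kernel condition, he uses blow-up arguments and \cite{BGHZ23} to reach his earlier regularity theorem for isometrically immersing eigenmaps \cite{H23}. He reduces the volume condition to the heat kernel condition by means of non-branching of geodesics, needle decomposition, H\"older estimates for angles, bi-Lipschitz distance charts, and an asymptotic formula for the mean curvature of spheres. That formula was later generalized in \cite{H26}. In related work, Honda-Zhang \cite{HZ26} developed an elliptic theory on RCD spaces of positive injectivity radius and obtained $W^{1,p}$ Riemannian metrics on them.

\subsection{Contributions}

We consider the three conditions studied in \cite{H24}.

\begin{defn}
A metric measure space is \textit{volume homogeneous} if $\mm(B_r(x)\cap B_s(y))$ is a function of $r$, $s$ and $\sd(x,y)$. An RCD$(K,N)$ space is \textit{strongly harmonic} if its heat kernel $\rho(x,y,t)$ is a function of $\sd(x,y)$ and $t$. It is \textit{radially symmetric} if the Laplacian has non-constant continuous eigenfunctions $\phi_1,\ldots,\phi_m$ such that $\sum_i\phi_i(x)\phi_i(y)$ is a function of $\sd(x,y)$.
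\end{defn}

Our aim is a simple proof of the following result, which contains \cite[Cor.~1.10 and Thm.~1.11]{H24}.

\begin{thm}[Main theorem]\label{main}
Let $(X,\sd,\mm)$ be a compact $\RCD(K,N)$ space of essential dimension $n$ which is strongly harmonic or volume homogeneous. Then:
\begin{enumerate}
\item[$(1)$] $(X,\sd)$ is isometric to a smooth closed Riemannian manifold $(M^n,\g)$.
\item[$(2)$] $\mm=c\Haus^n$ for some $c>0$, and $(X,\sd,\Haus^n)$ is a non-collapsed $\RCD(K,n)$ space.
\item[$(3)$] $(M^n,\g)$ is harmonic.
\end{enumerate}
\end{thm}

It follows from two theorems, each of which assumes less than its counterpart in \cite{H24}. The first was proved there for non-collapsed spaces.

\begin{thm}[Radially symmetric spaces]\label{thmA}
A compact radially symmetric $\RCD(K,N)$ space is isometric, as a metric space, to a smooth closed Riemannian manifold. If the $\phi_i$ have a common eigenvalue, then the manifold is harmonic and $\mm$ is a multiple of its volume measure.
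\end{thm}

The second involves no curvature or dimension bound.

\begin{thm}[Volume homogeneous spaces]\label{thmB}
A compact, geodesic, volume homogeneous metric measure space is isometric to a smooth closed harmonic manifold, and $\mm$ is a multiple of its volume measure.
\end{thm}

In \cite{H24}, assertion (2) of Thm.~\ref{main} is also obtained for non-compact spaces. For completeness we recall that short argument in the appendix. We do not simplify it, and the rest of the paper does not use it.

\subsection{Outline of the proofs}

In Section \ref{sec2} the spectral theorem provides a map $\Phi:X\to\R^m$ for which $\Phi(x)\cdot\Phi(y)$ is a function of $\sd(x,y)$. The main observation is that the Laplacian (in Section \ref{sec3}) and averaging over balls (in Section \ref{sec4}) preserve the quadratic forms in $\Phi$, because they turn the kernel $(\Phi(x)\cdot\Phi(y))^2$ into a symmetric kernel. As a result, the matrix $A$ that should project $\R^m$ onto the tangent space of $\Phi(X)$ is a quadratic polynomial in the position. Integration by parts and Gronwall's inequality show that the flows of the vector fields $A\xi$, $\xi\in\R^m$, do not leave $\Phi(X)$. These flows give the charts.

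Several ingredients have a history. The map $\Phi$ is Besse's immersion of a harmonic manifold into an eigenspace \cite[Ch.~6]{B78}. Szab\'o \cite{S90} exploited both the commutativity of radial kernels and the fact that $\Phi$ sends geodesics to screw lines in the sense of von Neumann-Schoenberg \cite{NS41}. Huang \cite{H24} brought $\Phi$ to the RCD setting. Recovering the metric tensor by linear algebra from $|\nabla\sd_p|=1$ is an idea of Anderson-Cheeger \cite{AC92}, used also in \cite{HZ26}. Diffusion operators that preserve polynomials are studied in \cite{BOZ21}, and building submanifolds out of flows is familiar from Sussmann's orbit theorem \cite{Su73}. What we add is the use of the invariance of quadratic forms to construct a smooth structure.

\section{Preliminaries}\label{sec2}

Except in the appendix, $(X,\sd,\mm)$ is a compact geodesic metric measure space of diameter $D$. We use the following notation.
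\begin{itemize}
\item $B_r(x)$ is the open ball, $\sd_p:=\sd(p,\cdot)$, and $\chi_\Omega$ is the characteristic function of $\Omega$. Geodesics are minimizing and have unit speed.
\item $\lip f(x):=\limsup_{y\to x}|f(y)-f(x)|/\sd(x,y)$. Since $X$ is geodesic, $\lip\sd_p\equiv1$.
\item On $\R^m$, the inner product is $v\cdot w$, the matrix $(v_iw_j)$ is $v\otimes w$, and the gradient of $h$ is $\mathrm{D}h$.
\end{itemize}

\subsection{Calculus and heat kernel on RCD spaces}

The following standard facts about a compact RCD$(K,N)$ space are all that we use.
\begin{enumerate}
\item[(R1)] The space is geodesic \cite{St06,LV09}.
\item[(R2)] Lipschitz functions lie in $H^{1,2}$. The pairing $\langle\nabla f_1,\nabla f_2\rangle$ is symmetric, bilinear and local, and obeys the chain rule. The Laplacian is the self-adjoint operator defined by $\int\langle\nabla f_1,\nabla f_2\rangle\dm=-\int f_2\Delta f_1\dm$ for all $f_2\in H^{1,2}$. If $f_1,f_2\in D(\Delta)$ are Lipschitz, then $f_1f_2\in D(\Delta)$ and
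\[
\Delta(f_1f_2)=f_1\Delta f_2+f_2\Delta f_1+2\langle\nabla f_1,\nabla f_2\rangle.
\]
See \cite{AGS14,G15}.
\item[(R3)] For Lipschitz $f$, $|\nabla f|=\lip f$ $\mm$-a.e. This is Cheeger's theorem \cite{Ch99}, which applies because the measure is doubling \cite{St06} and a Poincar\'e inequality holds \cite{R12}.
\item[(R4)] For $t>0$, $e^{t\Delta}$ has a continuous symmetric kernel $\rho(\cdot,\cdot,t)$ \cite{St96,JLZ16}.
\end{enumerate}
We also recall that a closed Riemannian $n$-manifold, equipped with a multiple of its volume measure, is RCD$(K,N)$ if and only if $n\leqslant N$ and $\mathrm{Ric}\geqslant K$ \cite{St06,EKS15}.

\subsection{Radial kernels and radial maps}

A function $k$ on $X\times X$ is a \textit{radial kernel} if $k(x,y)$ is a function of $\sd(x,y)$. Radial kernels are symmetric. The convolution of two kernels is $k_1*k_2(x,y):=\int k_1(x,z)k_2(z,y)\dm(z)$.

\begin{defn}
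A \textit{radial map} is a non-constant continuous map $\Phi=(\phi_1,\ldots,\phi_m):X\to\R^m$, written $x\mapsto\Phi_x$, such that
\[
\Phi_x\cdot\Phi_y=F(\sd(x,y)),\quad\forall x,y\in X,
\]
for some $F:[0,D]\to\R$. A finite-dimensional subspace of $C(X)$ is \textit{radial} if an $L^2$-orthonormal basis of it forms a radial map.
\end{defn}

\begin{lem}\label{lemE}
Let $k$ be a non-constant continuous kernel whose convolution powers $k^{*j}$, $j\geqslant1$, are all radial. Then the integral operator $T$ with kernel $k$ has an eigenspace, with non-zero eigenvalue, which is radial.
\end{lem}

\begin{proof}
The operator $T$ is compact and self-adjoint. Since $k$ is not constant, some eigenvalue $\tau\neq0$ has a non-constant eigenfunction. Its eigenspace lies in $C(X)$ and has a finite orthonormal basis $\phi_1,\ldots,\phi_m$. As $\tau$ is isolated in the spectrum, there are polynomials $q_j$ converging uniformly on the spectrum to $\chi_{\{\tau\}}$. Then
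\[
\tau^2\sum_i\phi_i(x)\phi_i(y)=\lim_{j\to\infty}\big\langle q_j(T)k(x,\cdot),k(y,\cdot)\big\rangle_{L^2}.
\]
Each term of this sequence is a linear combination of convolution powers of $k$, so the limit is radial.
\end{proof}

\begin{lem}\label{lemF}
If $\Phi$ is a radial map, then $F$ is smooth on $[0,D]$, $F'(0)=0$ and $F''(0)<0$. For every geodesic $\gamma:[0,\ell]\to X$, the curve $c=\Phi\circ\gamma$ is smooth and $|c'|^2=-F''(0)$.
\end{lem}

\begin{proof}
We have $c(s)\cdot c(t)=F(|s-t|)$. Taking $\ell=D$ and $s=0$ shows that $F$ is continuous. The vectors $v_\eta=\int c(t)\eta(t)\,\mathrm{d}t$, with $\eta\in C_c^\infty((0,\ell))$, span the same subspace as the image of $c$, and
\[
c(s)\cdot v_\eta=\int_{-\ell}^{\ell}F(|t|)\,\eta(s-t)\,\mathrm{d}t
\]
is smooth in $s\in[0,\ell]$. Hence $c$ is smooth, and so is $F=c(0)\cdot c$ when $\ell=D$. Since $|c|$ is constant, $F'(0)=0$. Differentiating $c(s)\cdot c(t)=F(t-s)$ in $s$ and in $t$ for $s<t$, and letting $t\downarrow s$, gives $|c'|^2=-F''(0)$. This number is not zero, since $\Phi$ is not constant.
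\end{proof}

From now on we multiply each radial map by a constant so that $F''(0)=-1$. Then $\Phi$ is $1$-Lipschitz, and
\begin{equation}\label{chord}
|\Phi_y-\Phi_x|^2=2F(0)-2F(\sd(x,y))=(1+o(1))\,\sd^2(x,y)
\end{equation}
uniformly as $\sd(x,y)\to0$. The next lemma is pure linear algebra.

\begin{lem}\label{lemS}
Let $V$ be the span of functions $\psi_1,\ldots,\psi_l$ on $X$, and put $v_p:=\sum_j\psi_j(p)\psi_j$. Then the functions $v_p$, $p\in X$, span $V$. If $L$ is a linear map from $V$ to functions on $X$ such that $(Lv_p)(x)$ is symmetric in $(x,p)$, then $LV\subset V$.
\end{lem}

\begin{proof}
The function $\sum_j\alpha_j\psi_j$ does not change when $\alpha\in\R^l$ is replaced by its orthogonal projection onto the span of the vectors $(\psi_j(p))_j$, $p\in X$. This proves the first claim. The second follows from $(Lv_p)(x)=(Lv_x)(p)=\sum_j(L\psi_j)(p)\,\psi_j(x)$.
\end{proof}

For a radial map $\Phi$, we set
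\[
u_p:=\Phi\cdot\Phi_p=F\circ\sd_p,\qquad \cQ:=\mathrm{span}\{\phi_i\phi_j:1\leqslant i,j\leqslant m\}.
\]
Lem.~\ref{lemS} applies to $V=\cQ$, with $v_p=u_p^2$.

\section{Smoothness of radially symmetric spaces}\label{sec3}

\subsection{A smoothness criterion}

Fix a radial map $\Phi$. Since $\Phi$ need not be injective, we localize test functions as follows. A pair $(\Omega,h)$ is \textit{admissible} if $\Omega\subset X$ is open, $h\in C^\infty(\R^m)$, and $h\circ\Phi$ vanishes near $\partial\Omega$. In that case $f:=\chi_\Omega\,(h\circ\Phi)$ satisfies
\begin{equation}\label{adm}
f(y)-f(x)=\chi_\Omega(x)\big(h(\Phi_y)-h(\Phi_x)\big)
\end{equation}
whenever $\sd(x,y)$ is small enough. Indeed, if exactly one of $x,y$ is in $\Omega$, a geodesic between them meets $\partial\Omega$, and both sides vanish. In particular, $f$ is Lipschitz.

\begin{prop}\label{crit}
Suppose that a smooth map $A$ from $\R^m$ to the symmetric $m\times m$ matrices and a bounded Borel map $b:X\to\R^m$ have the following properties.
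\begin{enumerate}
\item[\textup{(i)}] There is a function $a$ with $a(r)/r^2\to1$ as $r\downarrow0$ such that
\[
A(\Phi_x)(\Phi_y-\Phi_x)\cdot(\Phi_y-\Phi_x)=a(\sd(x,y)),\quad\forall x,y\in X.
\]
\item[\textup{(ii)}] For every admissible pair $(\Omega,h)$,
\[
\int_\Omega(A\,\mathrm{D}h)\circ\Phi\dm=\int_\Omega(h\circ\Phi)\,b\dm.
\]
\end{enumerate}
Then $(X,\sd)$ is isometric to a smooth closed Riemannian manifold. If $b$ is a constant multiple of $\Phi$, then the manifold is harmonic and $\mm$ is a multiple of its volume measure.
\end{prop}

\begin{proof}
By (\ref{chord}) there is $\delta>0$ such that $|\Phi_y-\Phi_z|\geqslant\sd(y,z)/2$ whenever $\sd(y,z)\leqslant2\delta$. Fix $x_0\in X$ and put $o:=\Phi_{x_0}$ and $\Omega:=B_\delta(x_0)$. Let $U\subset\R^m$ be the open ball of radius $\delta/2$ about $o$. The map $\Phi$ is bi-Lipschitz on $\overline\Omega$ and sends $\partial\Omega$ outside $U$. Thus $S:=\Phi(\Omega)\cap U$ is closed in $U$, and $(\Omega,h)$ is admissible for every $h\in C_c^\infty(U)$.

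\medskip
\noindent\textbf{Step 1. The flows stay in $S$.}
After multiplying $A$ by a cut-off function equal to $1$ on $\Phi(X)$, we may assume that it has compact support. For $\xi\in\R^m$, let $\Theta^\xi_t$ be the flow of the vector field $v\mapsto A(v)\xi$, and put $e(\xi):=\Theta^\xi_1(o)$. Take $\xi$ so small that $\Theta_t^\xi(o)\in U$ for all $t\in[0,1]$. We claim that $e(\xi)\in S$.

If not, choose $0\leqslant h\in C_c^\infty(U\setminus S)$ with $h(e(\xi))>0$, and with support so small that $h_t:=h\circ\Theta^\xi_t$ is supported in $U$ for all $t\in[0,1]$. Since $\partial_th_t=\xi\cdot A\,\mathrm{D}h_t$, property (ii) shows that $I(t):=\int_\Omega h_t\circ\Phi\dm\geqslant0$ satisfies
\[
I'(t)=\int_\Omega(h_t\circ\Phi)\,\xi\cdot b\dm\leqslant|\xi|\,\|b\|_{L^\infty}\,I(t),\qquad I(0)=0.
\]
Hence $I(1)=0$. This is impossible, because $h_1(\Phi_{x_0})=h(e(\xi))>0$ and $\mm$ has full support.

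\medskip
\noindent\textbf{Step 2. The flows give charts.}
Let $Z$ be the range of $A(o)$, and let $\pi$ be the orthogonal projection onto $Z$. By (i), (\ref{chord}) and the continuity of $A$, there is a ball $U'\subset U$ about $o$ such that
\[
A(o)(w-v)\cdot(w-v)\geqslant\tfrac12|w-v|^2,\quad\forall v,w\in S\cap U'.
\]
Since $A(o)=A(o)\pi$, the projection $\pi$ is injective on $S\cap U'$.

The map $e$ is smooth, and $e(s\xi)=\Theta^\xi_s(o)$ shows that its differential at $0$ is $A(o)$, which is invertible on $Z$. So $\pi\circ e$ is a diffeomorphism from a small neighborhood $W$ of $0$ in $Z$ onto an open set $W'\subset Z$. By Step 1 we may assume $e(W)\subset S\cap U'$. The injectivity of $\pi$ then gives
\[
S\cap U'\cap\pi^{-1}(W')=e(W).
\]
Thus, near $o$, the set $S$ is a smooth graph over $Z$, with tangent space $Z$ at $o$.

Since $x_0$ is arbitrary, $X$ is a smooth closed connected manifold, $\Phi$ is an immersion, and $\mathrm{d}\Phi(T_xX)$ is the range of $A(\Phi_x)$. Let $\g:=\sum_i\mathrm{d}\phi_i\otimes\mathrm{d}\phi_i$. By (\ref{chord}), the $\sd$-length of any curve equals the Euclidean length of its image under $\Phi$, which is its $\g$-length. As $X$ is geodesic, $\sd=\sd_\g$.

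\medskip
\noindent\textbf{Step 3. The measure and harmonicity.}
Assume $b=\lambda\Phi$. In this step $\nabla$ is the gradient of $\g$. Letting $y\to x$ along smooth curves in (i) gives $A(\Phi_x)w\cdot w=|w|^2$ for $w\in\mathrm{d}\Phi(T_xX)$. So $A(\Phi_x)$ is the orthogonal projection onto this space, and the $i$-th component of $(A\,\mathrm{D}h)\circ\Phi$ is $\g(\nabla\phi_i,\nabla(h\circ\Phi))$. By a partition of unity, every smooth function on $X$ is a finite sum of functions $\chi_\Omega\,(h\circ\Phi)$ with $\Omega$ and $h\in C_c^\infty(U)$ as above. Hence (ii) becomes
\begin{equation}\label{weak}
\int_X\g(\nabla\phi_i,\nabla f)\dm=\lambda\int_X\phi_if\dm,\quad\forall f\in C^\infty(X).
\end{equation}
Because $\Phi$ is an isometric immersion, every smooth vector field $Y$ satisfies $\dive Y=\sum_i\g(\nabla\phi_i,\nabla(Y\phi_i))$. Therefore
\[
\int_X\dive Y\dm=\frac\lambda2\int_XY\big(|\Phi|^2\big)\dm=0.
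\]
Every smooth function with zero $\vol$-mean is a divergence, so $\mm$ is a multiple of $\vol$.

Now (\ref{weak}) says that $\Delta_\g\phi_i=-\lambda\phi_i$, and so $\Delta_\g u_p=-\lambda u_p$. In polar coordinates about $p$, with $n=\dim X$, this reads
\[
F''(r)+\Big(\frac{n-1}{r}+\partial_r\log\theta_p\Big)F'(r)=-\lambda F(r).
\]
Since $F'(r)\neq0$ for small $r>0$ and $\theta_p(p)=1$, the density $\theta_p$ is a function of $r$ near $p$.
\end{proof}

\subsection{The criterion for eigenfunctions}

\begin{proof}[Proof of Thm.~\ref{thmA}]
The given eigenfunctions form a radial map $\Phi$, which is Lipschitz by Lem.~\ref{lemF}. Write $\Delta\Phi=-\Lambda\Phi$ with $\Lambda=\mathrm{diag}(\mu_1,\ldots,\mu_m)$. For each $p$, (R3) and $\lip\sd_p\equiv1$ give
\begin{equation}\label{eik}
|\nabla u_p|^2=(F'\circ\sd_p)^2\quad\mm\text{-a.e.}
\end{equation}
By (R2), it follows that
\[
\Delta(u_p^2)(x)=2F'(\sd(x,p))^2-2F(\sd(x,p))\,\Lambda\Phi_x\cdot\Phi_p\quad\text{for $\mm$-a.e. }x.
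\]
The right-hand side is continuous and symmetric in $(x,p)$. Since the $u_p^2$ span $\cQ$, we may regard $\Delta$ as a linear map $\cQ\to C(X)$, and Lem.~\ref{lemS} yields $\Delta\cQ\subset\cQ$. In particular,
\[
2\langle\nabla\phi_i,\nabla\phi_j\rangle=\Delta(\phi_i\phi_j)+(\mu_i+\mu_j)\phi_i\phi_j\in\cQ.
\]
So there is a symmetric matrix $A$ of quadratic forms on $\R^m$ with $A_{ij}\circ\Phi=\langle\nabla\phi_i,\nabla\phi_j\rangle$ $\mm$-a.e.

By continuity, $A(\Phi_x)$ is positive semi-definite for every $x$, and (\ref{eik}) gives $A(\Phi_x)\Phi_p\cdot\Phi_p=F'(\sd(x,p))^2$ for all $x,p$. The case $p=x$ shows that $A(\Phi_x)\Phi_x=0$. Hence (i) holds with $a=(F')^2$.

If $(\Omega,h)$ is admissible and $f=\chi_\Omega\,(h\circ\Phi)$, then locality and the chain rule give
\[
\int_\Omega(A\,\mathrm{D}h)_i\circ\Phi\dm=\int_X\langle\nabla\phi_i,\nabla f\rangle\dm=\mu_i\int_X\phi_if\dm.
\]
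This is (ii) with $b=\Lambda\Phi$, and Prop.~\ref{crit} finishes the proof.
\end{proof}

\section{Smoothness under volume homogeneity}\label{sec4}

\subsection{The criterion for ball averages}

Let $X$ be volume homogeneous. The push-forward of $\mm$ under $(\sd_x,\sd_y)$ is determined by its values on the rectangles $[0,r)\times[0,s)$, so it is determined by $\sd(x,y)$. Consequently, for every bounded Borel function $G$,
\begin{equation}\label{conv}
(x,y)\longmapsto\int_XG\big(\sd(x,z),\sd(y,z)\big)\dm(z)\quad\text{is a radial kernel.}
\end{equation}
In particular, convolutions of bounded Borel radial kernels are radial. Put $T_rf(x):=\int_{B_r(x)}f\dm$.

\begin{lem}\label{lemMV}
There is a radial map $\Phi$ such that, for every $r>0$, $T_r\Phi$ is a constant multiple of $\Phi$.
\end{lem}

\begin{proof}
Radial subspaces exist, by Lem.~\ref{lemE} with $k=\sd$. Let $E$ be one of minimal dimension, and let $\Pi$ be the orthogonal projection onto it. By (\ref{conv}), the kernel of $T_r\Pi$ is radial, hence symmetric. Lem.~\ref{lemS}, applied to an orthonormal basis of $E$, gives $T_rE\subset E$.

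The operator $T_r|_E$ is self-adjoint, so $E$ is the orthogonal sum of its eigenspaces. The projection onto each of them is $q(T_r)\Pi$ for a polynomial $q$, and thus has a radial kernel by (\ref{conv}). One of these eigenspaces contains a non-constant function. It is therefore radial, and equals $E$ by minimality. Any orthonormal basis of $E$ gives the required map.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmB}]
Take $\Phi$ as in Lem.~\ref{lemMV}, normalized as before. By (\ref{conv}), neither $\mm(B_r(x))$ nor
\[
\sigma_r:=\int_{B_r(x)}|\Phi_y-\Phi_x|^2\dm(y)
\]
depends on $x$, and $\sigma_r>0$ by (\ref{chord}). Define
\begin{align*}
L_rf(x)&:=\frac2{\sigma_r}\int_{B_r(x)}\big(f(y)-f(x)\big)\dm(y),\\
A_r(x)&:=\frac1{\sigma_r}\int_{B_r(x)}(\Phi_y-\Phi_x)\otimes(\Phi_y-\Phi_x)\dm(y).
\end{align*}
Then $L_r\Phi$ is a multiple of $\Phi$. Since $2(\Phi_y-\Phi_x)\cdot\Phi_x=-|\Phi_y-\Phi_x|^2$, we have $L_r\Phi\cdot\Phi=-1$. Thus $L_r\Phi=-\lambda\Phi$, where $\lambda:=1/F(0)$ does not depend on $r$.

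\medskip
\noindent\textbf{Step 1. The matrix field.}
By (\ref{conv}), $(L_ru_p^2)(x)$ is radial in $(x,p)$, so $L_r\cQ\subset\cQ$ by Lem.~\ref{lemS}. Hence the entries of
\[
A_r=\tfrac12L_r(\Phi\otimes\Phi)+\lambda\,\Phi\otimes\Phi
\]
lie in the finite-dimensional space $\cQ$. They are bounded by $1$, because $A_r(x)$ is positive semi-definite with trace $1$. So, along a sequence $r_j\downarrow0$, the $A_{r_j}$ converge uniformly to $A_0=P\circ\Phi$, where $P$ is a symmetric matrix of quadratic forms and $\tr A_0=1$.

\medskip
\noindent\textbf{Step 2. Property (i).}
The quantity $A_r(x)(\Phi_p-\Phi_x)\cdot(\Phi_p-\Phi_x)$ equals
\[
\frac1{\sigma_r}\int_{B_r(x)}\Big(F(\sd(y,p))-F(\sd(y,x))-F(\sd(x,p))+F(0)\Big)^2\dm(y),
\]
which is radial in $(x,p)$ by (\ref{conv}). In the limit we obtain a function $a_0$ with
\[
A_0(x)(\Phi_p-\Phi_x)\cdot(\Phi_p-\Phi_x)=a_0(\sd(x,p)).
\]
Let $p$ tend to $x$ along a geodesic. Its image under $\Phi$ is smooth, so $\kappa:=\lim_{s\downarrow0}a_0(s)/s^2$ exists. By (\ref{chord}) and the definition of $\sigma_r$,
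\[
\tr\big(A_0(x)^2\big)=\lim_{j\to\infty}\tr\big(A_0(x)A_{r_j}(x)\big)=\lim_{j\to\infty}\frac1{\sigma_{r_j}}\int_{B_{r_j}(x)}a_0(\sd(x,y))\dm(y)=\kappa.
\]
Since $A_0(x)$ is symmetric and non-zero, $\kappa>0$. Thus $A:=P/\kappa$ satisfies (i).

\medskip
\noindent\textbf{Step 3. Property (ii).}
Let $(\Omega,h)$ be admissible and $f=\chi_\Omega\,(h\circ\Phi)$. Symmetrizing in $(x,y)$, and then using (\ref{adm}) and Taylor's formula, we get
\begin{align*}
\lambda\int_Xf\,\Phi\dm&=-\int_Xf\,L_r\Phi\dm\\
&=\frac1{\sigma_r}\iint_{\{\sd(x,y)<r\}}\big(f(y)-f(x)\big)(\Phi_y-\Phi_x)\dm(y)\dm(x)\\
&=\int_\Omega A_r(x)\,\mathrm{D}h(\Phi_x)\dm(x)+O(r),
\end{align*}
where the error is estimated by $|\Phi_y-\Phi_x|^3\leqslant r|\Phi_y-\Phi_x|^2$. Letting $r=r_j\to0$ gives (ii) with $b=(\lambda/\kappa)\Phi$. Now apply Prop.~\ref{crit}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Thm.~\ref{main}]
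If $X$ is volume homogeneous, Thm.~\ref{thmB} applies by (R1). If $X$ is strongly harmonic, let $k:=\rho(\cdot,\cdot,1)$. This kernel is non-constant because $e^\Delta$ is injective, and its powers $k^{*j}=\rho(\cdot,\cdot,j)$ are radial. Lem.~\ref{lemE} gives a radial eigenspace of $e^\Delta$, which is an eigenspace of $\Delta$. Hence Thm.~\ref{thmA} applies, with a common eigenvalue.

In both cases $X$ is a smooth closed harmonic manifold and $\mm=c\,\vol$. Its tangent cones are its tangent spaces, so its dimension is $n$ and $\vol=\Haus^n$. The RCD$(K,N)$ condition now gives $\mathrm{Ric}\geqslant K$, and therefore $(X,\sd,\Haus^n)$ is an RCD$(K,n)$ space.
\end{proof}

\section{Appendix: the measure of a non-compact space}

The following statement and its proof are Huang's \cite[Thm.~1.8 and Sec.~4.3]{H24}. Unlike the compact case, it relies on the structure theory.

\begin{prop}
Assertion $(2)$ of Thm.~\ref{main} holds without the compactness assumption.
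\end{prop}

\begin{proof}
We use three results on RCD$(K,N)$ spaces of essential dimension $n$. Here $\omega_n$ is the volume of the unit ball of $\R^n$.
\begin{enumerate}
\item[(a)] There is a Borel set $\mathcal R$ of full measure on which the tangent cone is $\R^n$ and $\vartheta(x):=\lim_{r\downarrow0}\mm(B_r(x))/(\omega_nr^n)$ exists in $(0,\infty)$. Moreover $\mm=\vartheta\,\Haus^n\llcorner\mathcal R$ (\cite{BS20}, \cite[Thm.~4.1]{AHT18}).
\item[(b)] For $r\leqslant1$, the product $\mm(B_r(x))\rho(x,x,r^2)$ lies between two positive constants depending only on $K$ and $N$ \cite{JLZ16}. For $x\in\mathcal R$ it tends to $\omega_n(4\pi)^{-n/2}$ as $r\downarrow0$, by the convergence of heat kernels \cite[Thm.~3.3]{AHT18}.
\item[(c)] If $\mm=c\Haus^n$ and $\inf_{x\in X,\,r<1}r^{-n}\mm(B_r(x))>0$, then the space is RCD$(K,n)$ \cite[Thms.~1.5 and 2.22]{BGHZ23}.
\end{enumerate}
Under either hypothesis, $\vartheta$ is a constant $c$ on $\mathcal R$, and $\mm(B_r(y))\leqslant C\mm(B_r(x))$ for all $x,y\in X$ and $r\leqslant1$, with $C=C(K,N)$. For a volume homogeneous space this is immediate. For a strongly harmonic space it follows from (b), since $\rho(x,x,r^2)$ does not depend on $x$.

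Taking $y\in\mathcal R$ gives the lower bound in (c). That bound implies $\Haus^n\ll\mm$ by \cite[Thm.~2.4.3]{AT04}. Hence $\Haus^n(X\setminus\mathcal R)=0$, so $\mm=c\Haus^n$ by (a), and (c) applies.
\end{proof}

\end{document}
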